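\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hX}{\widehat{X}}

\begin{document}

\title{On $4$--fold coverings of trisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that some trisections of closed oriented $4$--manifolds are not simple
$4$--fold branched coverings of the genus $0$ trisection of $S^4$, even if the
branch surface is allowed nodes and cusps. No bounded number of stabilizations
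repairs this. So the $3$--fold covering theorem of Blair, Cahn, Kjuchukova and
Meier has no $4$--fold version valid for all trisections. The examples are the
minimal genus trisections of symmetric squares of surfaces.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Every closed orientable $3$--manifold is a simple $3$--fold branched covering of
$S^3$, and Hilden's proof \cite{Hil} gives more: \emph{every} Heegaard splitting
is the preimage of the genus $0$ splitting under such a covering, branched over a
link in bridge position. In dimension $4$ the role of Heegaard splittings is
played by the trisections of Gay and Kirby \cite{GK}, and by Piergallini's theorem
\cite{Pier} every closed oriented $4$--manifold is a simple $4$--fold covering of
$S^4$ branched over a surface with nodes. If this surface is put in bridge
position, the genus $0$ trisection $\CT_0$ of $S^4$ pulls back to \emph{some}
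trisection of the manifold. The question treated here is whether every trisection
is obtained in this way. It is not.

In Theorem~\ref{thm:main} we prove that, for $h\geq 6$, no minimal genus
trisection of the symmetric square of a genus $h$ surface is a simple covering of
$\CT_0$ of degree at most $4$ whose branch surface has only nodes and cusps. For
smooth branch surfaces $h\geq 3$ is enough, and the covering need not be simple.

In Theorem~\ref{thm:stab} we measure the failure. The least genus of a trisection
that is such a covering can exceed the trisection genus by an arbitrarily large
amount, and even by a fixed proportion.

The closest earlier work is that of Blair, Cahn, Kjuchukova and Meier \cite{BCKM}.
They prove that a trisection one of whose sectors is a ball is a $3$--fold covering
of $\CT_0$, with a branch surface that has one cone point. They observe that degree
$3$ cannot suffice in general, because of the cup length bound of Berstein and
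Edmonds \cite{BE}, and they pose in their introduction the problem of finding a
version of their theorem for simple $4$--fold coverings with immersed branch
surface. Theorem~\ref{thm:main} shows that no such version holds for all
trisections. As far as we know, no trisection was previously known not to be a
$4$--fold covering of $\CT_0$ in this sense. We do not know what happens in degree
$5$, where the nodes can be removed \cite{IP}, or in higher degrees, and our method
says nothing about simply connected manifolds. We also require the singular points
in a sector to be split from one another, see Definition~\ref{def:bridge} and
Remark~\ref{rem:LMS}.

The two theorems are proved in Section~\ref{sec:coverings}. They follow from a
general inequality, Theorem~\ref{thm:ineq}, which is violated by the trisections
constructed in Section~\ref{sec:square}.

The inequality is the subject of Section~\ref{sec:ineq}. The epimorphism
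$\CS_4\to\CS_3$ assigns to a $4$--fold covering $X\to S^4$ a $3$--fold covering
$N\to S^4$ with the same branch surface, and the proof rests on two facts about
$N$. First, apart from the nodes, $N$ is built from the same local pieces as $X$.
For a simple covering this forces $N$ to have the signature of $X$, and it bounds
the second Betti number of $N$ in terms of the trisection. Second, the products of
$1$--dimensional classes of $X$ reappear in $H^2(N)$, but with their intersection
form \emph{reversed}. If these products carry most of the signature of $X$, there
is no room for them in $N$.

Several ingredients are borrowed. The coverings associated with $X$ are those of
Recillas' trigonal construction for algebraic curves \cite{Rec}, \cite{Don}, and
Apostolakis \cite{Apo} composes the monodromy with $\CS_4\to\CS_3$ to reduce
questions about $4$--fold coverings of $S^3$ to $3$--fold ones. The vanishing of
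transfers is used as in \cite{BE}. The intersection form of a fiber product of
coverings appears, for another purpose, in Kulikov's work on Chisini's conjecture
\cite{Kul}. The decomposition of a surface into three disks was used by Williams
to trisect products of surfaces \cite{Wil}, see also \cite{Oga}.

\section{Preliminaries}
\label{sec:prel}

Manifolds of dimension $3$ and $4$ are oriented, and are smooth or PL as
convenient; in these dimensions the two categories are equivalent. Homology and
cohomology have real coefficients. The index $i$ is always read modulo $3$. We
write $\sigma$ for the signature, and $e(F)$ for the normal Euler number of a
closed surface $F$, orientable or not, in a $4$--manifold.

\subsection{Trisections and bridge position}

A \emph{$(g;k_1,k_2,k_3)$--trisection} of a closed connected $4$--manifold $X$ is a
decomposition $X=X_1\cup X_2\cup X_3$ in which each \emph{sector} $X_i$ is a
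boundary connected sum of $k_i$ copies of $S^1\times B^3$, each
$H_i=X_i\cap X_{i+1}$ is a handlebody of genus $g$, and $X_1\cap X_2\cap X_3$ is
the common boundary of the $H_i$. Each $\pi_1(X_i)$ maps onto $\pi_1(X)$
\cite{GK}, so
\begin{equation}\label{eq:genus}
g=\chi(X)-2+k_1+k_2+k_3,\qquad k_i\geq b_1(X).
\end{equation}
The least possible $g$ is the \emph{trisection genus} of $X$. The sectors of the
genus $0$ trisection $\CT_0$ of $S^4$ are three $4$--balls $W_i$, which meet in
$3$--balls $U_i=W_i\cap W_{i+1}$.

\begin{defn}\label{def:bridge}
Let $F\subset S^4$ be a closed surface, smoothly embedded except at finitely many
points where it is the cone on a link. We say that $F$ is in \emph{bridge
position} if it meets each $U_i$ in a trivial tangle, and each pair
$(W_i,F\cap W_i)$ is a boundary connected sum of cones on links $(S^3,L)$, the sums
being taken along $3$--balls that miss $F$. The summands are the \emph{patches} of
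$F$. A patch is \emph{smooth} if $L$ is the unknot.

A trisection of $X$ is a \emph{$d$--fold covering of $\CT_0$} if there is a
$d$--fold branched covering $f\colon X\to S^4$, with branch surface in bridge
position, such that $X_i=f^{-1}(W_i)$ for all $i$. Near a singular point $f$ is
understood to be the cone on a branched covering of $S^3$.
\end{defn}

\begin{rem}\label{rem:LMS}
If all patches are smooth this is the bridge position of Meier and Zupan
\cite{MZ}. The definition in \cite{BCKM} is the special case in which each sector
has either only smooth patches or a single patch. Any singular surface is brought
into the position above by treating its singular points as minima, as indicated by
Lambert-Cole, Meier and Starkston \cite[Section~3.1]{LMS}. These authors also admit
more general sectors, in which linked disks meet in arbitrarily many double points.
Our theorems do not cover those.
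\end{rem}

From now on $d=4$, and $S^4$ is oriented so that $f$ preserves orientation. The
monodromy of $f$ is a homomorphism from $\pi_1(S^4\setminus F)$ to the symmetric
group $\CS_4$. The covering is \emph{simple} if meridians go to transpositions. The
\emph{local group} of a patch is the image of $\pi_1(S^3\setminus L)$, and that of
an arc of $F\cap U_i$ is generated by the image of its meridian. Both are defined
up to conjugacy.

\begin{defn}
A \emph{node} is a patch for which $L$ is the Hopf link and the two meridians go to
disjoint transpositions. The covering is \emph{admissible} if every patch is
smooth, or is a node, or has a local group that fixes one of the four letters. We
denote by $m_i$ the number of nodes in $W_i$.
\end{defn}

A simple covering whose branch surface has only transverse double points and cusps
(cones on trefoils) is admissible. Indeed, the two transpositions at a double point
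commute, and they cannot be equal since the cone on $\RP^3$ is not a manifold. The
local group of a cusp is generated by two transpositions which are conjugate in it,
so it fixes a letter.

In an admissible covering every meridian near a singular point fixes a letter.
Hence a meridian that fixes no letter belongs to a component of $F$ which is a
smooth closed surface. We call such components \emph{exceptional} and denote them
by $F_1,F_2,\dots$. Their meridians are $4$--cycles or products of two disjoint
transpositions. A simple covering has no exceptional components.

\subsection{Associated coverings}

Let $\Omega$ be a finite set on which $\CS_4$ acts. The monodromy of $f$ defines a
covering of $S^4\setminus F$ with fiber $\Omega$, and we denote its Fox completion
\cite{Fox} by $X_\Omega\to S^4$. This is a compact polyhedron, possibly
disconnected, and it gets a fundamental class from the orientation of $S^4$. For an
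arc or a patch $P$, let $\delta_\Omega(P)$ be $|\Omega|$ minus the number of orbits
of the local group of $P$ on $\Omega$.

\begin{lem}\label{lem:pieces}
The preimage of $U_i$ in $X_\Omega$ is a disjoint union of handlebodies, with Euler
characteristic $|\Omega|-\sum_a\delta_\Omega(a)$, summed over the arcs in $U_i$.
The preimage of $W_i$ is obtained by attaching $1$--handles to a disjoint union of
cones on closed connected $3$--manifolds, namely the components of the preimages of
the patches. Its Euler characteristic is $|\Omega|-\sum_P\delta_\Omega(P)$, summed
over the patches in $W_i$.
\end{lem}

\begin{proof}
The preimage of a patch is a union of cones, one for each orbit of the local group.
If there are $s$ patches, they are joined along $s-1$ balls, each of which has
$|\Omega|$ lifts. This gives the second statement. The first is proved in the same
way, since a trivial tangle is a boundary connected sum of unknotted arcs in
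$3$--balls, and over each of these lies a union of $3$--balls.
\end{proof}

\begin{cor}\label{cor:nodes}
$2m_i\leq k_i+3$.
\end{cor}

\begin{proof}
Take for $\Omega$ the four letters, so that $X_\Omega=X$. A node has
$\delta_\Omega=2$, so $1-k_i=\chi(X_i)\leq 4-2m_i$.
\end{proof}

\subsection{The resolvent}

We use three more choices of $\Omega$:
\begin{itemize}
\item the $24$ orderings of the letters give $\hX$;
\item the $6$ unordered pairs of letters give $Z$;
\item the $3$ partitions of the letters into two pairs give $N$.
\end{itemize}
The action on partitions is the epimorphism $\CS_4\to\CS_3$, and we call $N$ the
\emph{resolvent} of $X$. Passing to the complementary pair is an orientation
preserving involution $\iota$ of $Z$, with quotient $N$.

A generic point of $\hX$ is an ordering of a fiber of $f$. So $\CS_4$ acts on $\hX$,
preserving the fundamental class, with quotient $S^4$, and it permutes the four
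projections $p_1,\dots,p_4\colon\hX\to X$. The spaces $X$, $Z$ and $N$ are the
quotients of $\hX$ by the stabilizers of $1$, of $\{1,2\}$ and of
$\{\{1,2\},\{3,4\}\}$, which have orders $6$, $4$ and $8$. For any subgroup $G$,
pullback identifies $H^*(\hX/G)$ with the invariants $H^*(\hX)^G$
\cite[Theorem~III.2.4]{Bre}, and multiplies integrals by $|G|$. The signature of
$\hX/G$ is that of the cup product form on $H^2(\hX/G)$.

\begin{lem}\label{lem:local}
Suppose that the covering is admissible.
\begin{itemize}
\item[\rm(a)] Over each patch, $N$ is a disjoint union of $4$--balls and cones on
$\RP^3$.
\item[\rm(b)] $Z$ is a closed $4$--manifold and $\iota$ is smooth. The fixed set of
$\iota$ consists of one isolated point over each node, and of a surface over each
exceptional component $F_j$, with normal Euler number $e(F_j)$ or $\frac34e(F_j)$.
\item[\rm(c)] Write $\delta_X$ and $\delta_N$ for $\delta_\Omega$ when $\Omega$ is
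the set of letters and of partitions. Then $\delta_X-\delta_N$ equals $1$ on nodes,
$2$ on the arcs and patches of exceptional components, and $0$ on all other arcs and
patches.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that the local group fixes the letter $4$. Matching $j$ with the
partition that contains $\{j,4\}$ identifies the partitions with $\{1,2,3\}$. It
also identifies the pairs with two copies of $\{1,2,3\}$, exchanged by $\iota$. So
locally $N$ is $X$ with one unbranched sheet removed, $Z$ is two copies of this,
$\iota$ is free, and $\delta_X=\delta_N$.

At a node the local group is generated by $(12)$ and $(34)$. It fixes the pairs
$\{1,2\}$ and $\{3,4\}$, which $\iota$ exchanges, and it permutes the other four
pairs simply transitively. The latter give the covering $(z,w)\mapsto(z^2,w^2)$ of
$\C^2$, on which $\iota$ acts as $-1$. So $N$ is locally a ball together with the
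cone on $\RP^3$, and $\delta_X=2$, $\delta_N=1$.

Over an exceptional component $F_j$, both $Z$ and $N$ are smooth branched
coverings. The fixed points of $\iota$ come from those cycles of the meridian on the
set of pairs that are closed under complements. For the meridian $(12)(34)$ these
are two $2$--cycles, and $\delta_X=2$, $\delta_N=0$. For the meridian $(1234)$ they
are a $2$--cycle and a $4$--cycle, and $\delta_X=3$, $\delta_N=1$. A surface that
covers $F_j$ with degree $t$ and has branching index $r$ has normal Euler number
$t\,e(F_j)/r$. The totals are therefore $(\frac12+\frac12)e(F_j)$ and
$(\frac12+\frac14)e(F_j)$.
\end{proof}

\section{The inequality}
\label{sec:ineq}

Throughout this section a $(g;k_1,k_2,k_3)$--trisection of $X$ is an admissible
$4$--fold covering of $\CT_0$. We compare $X$ with its resolvent, and begin with
some notation.

\begin{defn}
Let $\beta^+(X)$, respectively $\beta^-(X)$, be the largest dimension of a positive,
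respectively negative, definite subspace of $H^2(X)$ contained in the span of the
products $xy$ with $x,y\in H^1(X)$. The same numbers for the whole of $H^2(N)$ are
denoted by $b^+(N)$ and $b^-(N)$.

Suppose that the exceptional component $F_j$ has $t_j$ arcs in each $U_i$, and
$c_{ij}$ patches in $W_i$. We put
$$\varepsilon_i=2\sum_j(t_j-c_{ij}).$$
For a simple covering $\varepsilon_i=0$.
\end{defn}

\begin{prop}\label{prop:cup}
There is a linear map $\Phi\colon\Lambda^2H^1(X)\to H^2(N)$ such that
$$\int_N\Phi(x\wedge y)\,\Phi(z\wedge w)=-2\int_X xyzw .$$
In particular $b^+(N)\geq\beta^-(X)$ and $b^-(N)\geq\beta^+(X)$.
\end{prop}

\begin{proof}
For $u\in H^*(X)$ write $u_j=p_j^*u$. The sum $u_1+u_2+u_3+u_4$ is invariant under
$\CS_4$, so it comes from $S^4$. Hence
\begin{equation}\label{eq:transfer}
u_1+u_2+u_3+u_4=0\qquad\text{if $u$ has degree $1$, $2$ or $3$.}
\end{equation}
For $x\in H^1(X)$ put $\tilde x=x_1+x_2=-(x_3+x_4)$. An element of the stabilizer
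of $\{\{1,2\},\{3,4\}\}$ either fixes every $\tilde x$ or changes the sign of every
$\tilde x$. So $\tilde x\tilde y$ is invariant under that stabilizer, and it defines
a class $\Phi(x\wedge y)\in H^2(N)$.

Let $u$ and $v$ have positive degrees adding up to $4$. By \eqref{eq:transfer},
$u_1v_2+u_1v_3+u_1v_4=-(uv)_1$. The three terms on the left are permuted by
$\CS_4$, so they have the same integral, and
\begin{equation}\label{eq:third}
\int_{\hX}u_1v_2=-\frac13\int_{\hX}(uv)_1 .
\end{equation}
Now let $I=\int_{\hX}(xyzw)_1=6\int_Xxyzw$, and expand
$\tilde x\tilde y\tilde z\tilde w$ into $16$ monomials. The two in which all
subscripts agree have integral $I$. Each of the other $14$ equals $\pm u_1v_2$,
where $u$ is the product of the factors with subscript $1$ and $v$ is the product of
the others. The sign is the one for which $xyzw=\pm uv$, so by \eqref{eq:third} the
integral of the monomial is $-I/3$. Therefore
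$$\int_N\Phi(x\wedge y)\,\Phi(z\wedge w)
=\frac18\int_{\hX}\tilde x\tilde y\tilde z\tilde w
=\frac18\Big(2-\frac{14}3\Big)I=-2\int_Xxyzw .$$
For the last statement, lift a definite subspace of the span of the products to
$\Lambda^2H^1(X)$ and apply $\Phi$. The result is a subspace of the same dimension,
definite of the opposite sign.
\end{proof}

\begin{prop}\label{prop:sign}
$|\sigma(N)-\sigma(X)|\leq\varepsilon_i$ for each $i$.
\end{prop}

\begin{proof}
The irreducible real representations $\alpha$ of $\CS_4$ are absolutely
irreducible. So $H^2(\hX)$ is an orthogonal sum of subspaces $\alpha\otimes
M_\alpha$, on which the cup product form is an invariant inner product on $\alpha$
tensored with a symmetric form $q_\alpha$ on $M_\alpha$. For a subgroup $G$ this
gives
$$\sigma(\hX/G)=\sum_\alpha\dim(\alpha^G)\,\sigma(q_\alpha),$$
and $\dim\alpha^G$ is the multiplicity of $\alpha$ in the permutation representation
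on $\CS_4/G$. On the conjugacy classes of $1$, $(12)$, $(12)(34)$, $(123)$, $(1234)$
the permutation characters of letters, partitions and pairs are
$$(4,2,0,1,0),\qquad(3,1,3,0,1),\qquad(6,2,2,0,0).$$
The sum of the first two is the third plus the trivial character. As
$\sigma(S^4)=0$, we get $\sigma(Z)=\sigma(X)+\sigma(N)$.

For an orientation preserving smooth involution $\iota$ of a closed oriented
$4$--manifold $Z$, the number $2\sigma(Z/\iota)-\sigma(Z)$ equals the normal Euler
number of the $2$--dimensional part of the fixed set; isolated fixed points do not
contribute (\cite[Proposition~6.15]{AS}, \cite{JO}). In our case this number is
$\sigma(N)-\sigma(X)$, so Lemma~\ref{lem:local}(b) gives
$$|\sigma(N)-\sigma(X)|\leq\sum_j|e(F_j)| .$$
By Massey's theorem \cite{Mas}, a closed connected smooth surface in $S^4$ satisfies
$|e|\leq2(2-\chi)$. The bridge position decomposes $F_j$ into $2t_j$ vertices,
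$3t_j$ edges and $c_{1j}+c_{2j}+c_{3j}$ disks, and each $c_{ij}$ is at least $1$.
Hence $2-\chi(F_j)\leq t_j-c_{ij}$ for each $i$, and the result follows.
\end{proof}

\begin{prop}\label{prop:betti}
$b_2(N)\leq g-k_i+m_i-\varepsilon_i$ for each $i$.
\end{prop}

\begin{proof}
Let $N_i$ and $K_i$ be the preimages in $N$ of $W_i$ and $U_i$. By
Lemmas~\ref{lem:pieces} and~\ref{lem:local}(a), $N_i$ is obtained from $4$--balls
and cones on $\RP^3$ by attaching $1$--handles. So it has the homotopy type of a
graph, and $\partial N_i\to N_i$ induces isomorphisms on $H_0$ and $H_1$ with real
coefficients. Thus $H_2(N_i,\partial N_i)=0$. Moreover $K_i$ is one side of a
Heegaard splitting of each component of $\partial N_i$. Hence $K_i\to N_i$ is an
isomorphism on $H_0$ and is onto on $H_1$.

By excision $H_2(N,N_i\cup N_{i+1})=H_2(N_{i+2},\partial N_{i+2})=0$, so
$H_2(N_i\cup N_{i+1})$ maps onto $H_2(N)$. By the Mayer--Vietoris sequence,
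$H_2(N_i\cup N_{i+1})$ embeds in the kernel of $H_1(K_i)\to H_1(N_i)$. Therefore
$$b_2(N)\leq b_1(K_i)-b_1(N_i)=\chi(N_i)-\chi(K_i).$$
We evaluate this with Lemma~\ref{lem:pieces}, and compare with $X$ by means of
Lemma~\ref{lem:local}(c). Summing over the arcs $a$ in $U_i$ and the patches $P$ in
$W_i$,
\begin{align*}
\chi(N_i)-\chi(K_i)&=\sum_a\delta_N(a)-\sum_P\delta_N(P)\\
&=\Big(\sum_a\delta_X(a)-2\sum_jt_j\Big)
 -\Big(\sum_P\delta_X(P)-m_i-2\sum_jc_{ij}\Big)\\
&=\chi(X_i)-\chi(H_i)+m_i-\varepsilon_i .
\end{align*}
Finally $\chi(X_i)-\chi(H_i)=g-k_i$.
\end{proof}

Putting the three propositions together we get the main technical result.

\begin{thm}\label{thm:ineq}
If a $(g;k_1,k_2,k_3)$--trisection of $X$ is an admissible $4$--fold covering of
$\CT_0$, then for each $i$
$$\max\big\{2\beta^-(X)-\sigma(X),\ 2\beta^+(X)+\sigma(X)\big\}\leq g-k_i+m_i ,$$
and $m_i\leq(k_i+3)/2$.
\end{thm}

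\begin{proof}
By Propositions~\ref{prop:cup}, \ref{prop:sign} and~\ref{prop:betti},
\begin{align*}
2\beta^-(X)-\sigma(X)&\leq2b^+(N)-\sigma(N)+\varepsilon_i\\
&=b^+(N)+b^-(N)+\varepsilon_i\leq b_2(N)+\varepsilon_i\leq g-k_i+m_i .
\end{align*}
The other term is treated in the same way, and the bound on $m_i$ is
Corollary~\ref{cor:nodes}.
\end{proof}

\begin{rem}
Every trisection satisfies $b_2(X)\leq g-k_i$, and hence
$2\beta^+(X)-\sigma(X)\leq g-k_i$ and $2\beta^-(X)+\sigma(X)\leq g-k_i$. What is new
in Theorem~\ref{thm:ineq} is the sign in front of $\sigma(X)$.
\end{rem}

\section{The symmetric square}
\label{sec:square}

Let $\Sigma$ be a closed oriented surface of genus $h$, and let $M_h=\Sym^2\Sigma$
be the space of unordered pairs $\{p,q\}$ of points of $\Sigma$, with $p=q$ allowed.
It is the quotient of $\Sigma\times\Sigma$ by the interchange $\tau$ of the factors.
Near the diagonal it is modeled on $\R^2\times(\R^2/\pm1)$, so it is a closed
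oriented PL $4$--manifold. Its cohomology ring is well known \cite{Mac}, and we
extract what we need.

\begin{lem}\label{lem:cohom}
We have $b_1(M_h)=2h$, $\chi(M_h)=2h^2-5h+3$, $\sigma(M_h)=1-h$ and
$\beta^-(M_h)\geq h^2-1$.
\end{lem}

\begin{proof}
The ring $H^*(M_h)$ consists of the $\tau$--invariant classes of
$\Sigma\times\Sigma$, and integrals are halved. Let $\omega\in H^2(\Sigma)$ have
integral $1$, and for $x,y\in H^1(\Sigma)$ write $x\cdot y=\int_\Sigma xy$. The
classes of degree $1$ are the $\bar x=x\otimes1+1\otimes x$. Those of degree $2$ are
spanned by $\eta=\omega\otimes1+1\otimes\omega$ and the
$[x,y]=x\otimes y-y\otimes x$. So $b_1=2h$ and $b_2=h(2h-1)+1$, which gives $\chi$.
Multiplying out,
$$\bar x\bar y=(x\cdot y)\,\eta+[x,y],\qquad\int\eta^2=1,\qquad\int\eta\,[x,y]=0,$$
$$\int[x,y][z,w]=(x\cdot w)(y\cdot z)-(x\cdot z)(y\cdot w).$$
Take a symplectic basis $u_1,v_1,\dots,u_h,v_h$ of $H^1(\Sigma)$. Then $H^2(M_h)$ is
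the orthogonal sum of the line spanned by $\eta$, the $h$ lines spanned by the
$[u_j,v_j]$, which have square $-1$, and $h(h-1)$ hyperbolic planes. For each $j<l$
one of these planes is spanned by $[u_j,u_l]$ and $[v_j,v_l]$, and another by
$[u_j,v_l]$ and $[v_j,u_l]$. Hence $\sigma=1-h$. The span of the products
$\bar x\bar y$ contains all the hyperbolic planes and all the differences
$[u_j,v_j]-[u_1,v_1]$. So $\beta^-\geq h(h-1)+(h-1)$.
\end{proof}

\begin{thm}\label{thm:tri}
The manifold $M_h$ has a $(2h^2+h+1;2h,2h,2h)$--trisection, and its trisection genus
is $2h^2+h+1$.
\end{thm}

Put $n=2h+1$. Cut $S^2$ into three disks along a theta graph, and take the $n$--fold
cyclic covering branched over one interior point of each disk, with monodromies
$1$, $1$ and $-2$ in $\mathbb{Z}/n$. As $n$ is odd, each disk has a single disk as
its preimage. The covering surface has Euler characteristic $3-3n+2n=2-2h$, and we
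identify it with $\Sigma$. Thus $\Sigma$ is the union of three disks $A_1$, $A_2$,
$A_3$. Any two of them meet in $n$ disjoint boundary arcs, and all three meet in
$2n$ \emph{triple points}. Define
$$X_i=\big\{\{p,q\}: p\in A_i,\ q\in A_i\cup A_{i+1}\big\}.$$
These three polyhedra cover $M_h$. The three lemmas that follow are stated for
$i=1$, and hold for all $i$ with the same proofs. We write
$E=A_1\cap A_2=e_1\cup\dots\cup e_n$.

\begin{lem}\label{lem:manifold}
$X_1$ is a PL $4$--manifold with boundary.
\end{lem}

\begin{proof}
The preimage of $X_1$ in $\Sigma\times\Sigma$ is
$Y=(A_1\times A_1)\cup(A_1\times A_2)\cup(A_2\times A_1)$. Every local picture of
the decomposition of $\Sigma$ occurs arbitrarily near each triple point. So it is
enough to show that the link of $\{p,q\}$ in $X_1$ is a $3$--ball when $p$ and $q$
are triple points.

The link of $p$ in $\Sigma$ is a circle made of three arcs $a_j\subset A_j$, and
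that of $q$ is made of three arcs $a_j'\subset A_j$. The link of $(p,q)$ in
$\Sigma\times\Sigma$ is the join of the two circles, and its link in $Y$ is
$$\Lambda=\big(a_1*(a_1'\cup a_2')\big)\cup\big(a_2*a_1'\big).$$
This is a union of two $3$--balls along the boundary triangle
$(a_1\cap a_2)*a_1'$, so it is a $3$--ball. That settles the case $p\neq q$.

If $p=q$ the link in $X_1$ is $\Lambda/\tau$. The fixed circle of $\tau$ meets
$\Lambda$ in a properly embedded arc, namely the diagonal copy of $a_1$. So $\tau$
acts on the sphere $\partial\Lambda$ with two fixed points, and
$\partial\Lambda/\tau$ is a $2$--sphere. It bounds $\Lambda/\tau$ in the link of
$\{p,p\}$ in $M_h$, which is a $3$--sphere. By Alexander's theorem $\Lambda/\tau$ is
a ball.
\end{proof}

\begin{lem}\label{lem:sector}
$X_1$ is a boundary connected sum of $2h$ copies of $S^1\times B^3$.
\end{lem}

\begin{proof}
A pair in $X_1$ that is not in $\Sym^2A_1$ has exactly one member in $A_1$, and its
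other member is in $A_2\setminus E$. So $X_1$ is obtained from $\Sym^2A_1$ by
attaching $A_1\times A_2$ along the natural map $A_1\times E\to\Sym^2A_1$.

Let $o$ be an interior point of $A_1$. Let $\Gamma\subset A_2$ be the cone from an
interior point of $A_2$ to $n$ points, one in the interior of each $e_j$. Then $A_1$
collapses to $o$ and $A_2$ collapses to $E\cup\Gamma$, so
$$A_1\times A_2\ \searrow\ A_1\times(E\cup\Gamma)\ \searrow\
(A_1\times E)\cup(\{o\}\times\Gamma).$$
These collapses remove no point of $A_1\times E$, so they descend to a collapse of
$X_1$ to $\Sym^2A_1\cup(\{o\}\times\Gamma)$. Now $\Sym^2A_1$ is a $4$--ball, being
the cone on the quotient of $S^3$ by a rotation of order two. It meets
$\{o\}\times\Gamma$ in $n$ boundary points, and it collapses to the cone on these
points. Thus $X_1$ collapses to a graph with two vertices joined by $n$ edges. A PL
manifold that collapses to a graph is homeomorphic to a regular neighborhood of it
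\cite[Chapter~3]{RS}. Since $X_1$ is orientable and $n-1=2h$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:handlebody}
$H_1=X_1\cap X_2$ is obtained from a solid torus by attaching $\binom n2$
$1$--handles.
\end{lem}

\begin{proof}
We claim that $H_1$ consists of the pairs $\{p,q\}$ with $p\in\partial A_1$ and
$q\in A_2$. Such a pair lies in $X_1$, and it lies in $X_2$ because
$\partial A_1\subset A_2\cup A_3$. Conversely, a pair in $H_1$ has both members in
$A_1\cup A_2$, at least one in $A_1$, and at least one in $A_2$. So it can be
written $\{p,q\}$ with $p\in A_1$ and $q\in A_2$. Since it lies in $X_2$ we have
$p\in A_1\cap(A_2\cup A_3)=\partial A_1$.

Hence $H_1$ is the quotient of the solid torus $\partial A_1\times A_2$ in which
$(p,q)$ is identified with $(q,p)$ whenever $p,q\in E$. The $n^2$ squares
$e_j\times e_l$ are disjoint and lie on the boundary torus. For $j<l$ the square
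$e_j\times e_l$ is glued to $e_l\times e_j$, which amounts to attaching a
$1$--handle. The square $e_j\times e_j$ is folded along its diagonal. This does not
change the homeomorphism type: a ball neighborhood of the square remains a ball, and
it meets the rest of the manifold in the same disk as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
The $X_i$ are compact $4$--manifolds that cover $M_h$, and their pairwise
intersections $H_i$ are $3$--dimensional. So $\partial X_i=H_{i-1}\cup H_i$. In
particular $H_i$ is orientable, and by Lemma~\ref{lem:handlebody} it is a handlebody
of genus $1+\binom n2=2h^2+h+1$. Both members of a pair in
$H_{i-1}\cap H_i=X_1\cap X_2\cap X_3$ lie on the boundaries of the disks, so this
set has dimension at most $2$. It is therefore the common boundary of $H_{i-1}$ and
$H_i$ in $\partial X_i$. Together with Lemma~\ref{lem:sector} this shows that we
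have a trisection of the stated type. Its genus is minimal by \eqref{eq:genus},
because $k_i=b_1(M_h)$ for all $i$.
\end{proof}

\section{Coverings}
\label{sec:coverings}

We can now prove the results announced in the introduction. By
Lemma~\ref{lem:cohom},
\begin{equation}\label{eq:big}
2\beta^-(M_h)-\sigma(M_h)\geq 2h^2+h-3 .
\end{equation}

\begin{thm}\label{thm:main}
Let $\CT$ be any trisection of $M_h$ of minimal genus.
\begin{itemize}
\item[\rm(a)] If $h\geq6$, then $\CT$ is not an admissible $4$--fold covering of
$\CT_0$. In particular it is not a simple $4$--fold covering whose branch surface is
immersed, or has only nodes and cusps.
\item[\rm(b)] If $h\geq3$, then $\CT$ is not a $4$--fold covering of $\CT_0$, simple
or not, with smooth patches. Nor is it a singular $4$--fold covering in the sense of
\cite{BCKM}.
\end{itemize}
In both cases $\CT$ is not a covering of $\CT_0$ of degree less than $4$.
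\end{thm}

\begin{proof}
By Theorem~\ref{thm:tri} and \eqref{eq:genus}, $\CT$ has genus $g=2h^2+h+1$ and
$k_1=k_2=k_3=2h$. Suppose that it is an admissible $4$--fold covering. Then
Theorem~\ref{thm:ineq} and \eqref{eq:big} give
$$2h^2+h-3\leq 2h^2-h+1+m_i ,\qquad\text{that is,}\qquad m_i\geq2h-4 .$$
On the other hand $m_i\leq(2h+3)/2$. So $h\leq5$, which proves (a).

A covering with smooth patches is admissible and has $m_i=0$, so $h\leq2$. If a
sector of $S^4$ consists of a single patch, its preimage is a union of cones, which
is impossible when $k_i>0$. So by Remark~\ref{rem:LMS} a singular covering in the
sense of \cite{BCKM} would have only smooth patches. This proves (b).

Finally, $\beta^-(M_h)>0$ for $h\geq2$, so some product of four classes of degree
$1$ is non-zero. By \cite[Theorem~2.5]{BE}, the degree of a branched covering of a
sphere by a closed orientable manifold is at least the cup length of its rational
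cohomology. So $M_h$ is not a branched covering of $S^4$ of degree less than $4$.
\end{proof}

The first examples have genus $79$ in case (a), and genus $22$ in case (b). Since a
stabilization raises the genus by one, the next theorem bounds from below the number
of stabilizations needed to turn a minimal genus trisection into a covering.

\begin{thm}\label{thm:stab}
Let $X$ be the connected sum of $r\geq1$ copies of $M_h$. Its trisection genus is
$g_0=r(2h^2+h+1)$. If a trisection of $X$ of genus $g_0+s$ is an admissible
$4$--fold covering of $\CT_0$, then
$$s\geq\tfrac35\big((2h-8)r-3\big).$$
If moreover all patches are smooth, then $s\geq(3h-6)r$.
\end{thm}

\begin{proof}
The connected sum of $r$ copies of the trisection of Theorem~\ref{thm:tri} has genus
$g_0$, and all its $k_i$ are equal to $2hr=b_1(X)$. By \eqref{eq:genus} it is of
minimal genus, and a trisection of genus $g_0+s$ has $k_1+k_2+k_3=6hr+s$. Choose $i$
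with $k_i\geq2hr+s/3$.

The signature is additive under connected sum, and the span of the products of
$1$--dimensional classes is the orthogonal sum of those of the summands. So
\eqref{eq:big} gives $2\beta^-(X)-\sigma(X)\geq g_0-4r$, and Theorem~\ref{thm:ineq}
becomes
$$k_i-m_i\leq s+4r .$$
With $m_i\leq(k_i+3)/2$ we get $2hr+s/3\leq2s+8r+3$, which is the first inequality.
With $m_i=0$ we get $2hr+s/3\leq s+4r$, which is the second.
\end{proof}

For example, the connected sum of $r$ copies of $M_8$ has trisection genus $137r$,
while every trisection of it that is a simple $4$--fold covering of $\CT_0$ with
nodes and cusps has genus at least $140r$.

\end{document}
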